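\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Rotational chaos in the driven pendulum for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the \emph{driven pendulum} has rotational horseshoes for every length, every driving frequency and every non-zero driving amplitude. In fact the separatrices of all sufficiently high integer resonances split, so there are infinitely many \emph{instability regions}. On an explicit unbounded set of parameters we also find an instability region around the rest position whose rotation interval has length at least $2$, and arbitrarily large length under slow driving. This set contains the parameters recently treated with interval arithmetic by Capi\'nski, Llavayol and Passeggi. The proofs use no computer assistance.
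\end{abstract}

\maketitle

\section{Introduction}

A pendulum pushed by a sinusoidal torque is one of the first examples of chaos that one meets. Yet it is hard to prove that a \emph{given} pendulum is chaotic. Perturbation theory needs a small parameter, and a validated computation covers a bounded set of parameters. Neither excludes exceptional values at which the motion is regular.

The form of chaos best suited to this system is a \emph{rotational horseshoe}, whose symbols record the turns made around the pivot. Passeggi and Tal \cite{PT} and Passeggi and Pir\'an \cite{PP} gave finitely checkable conditions for its existence. Capi\'nski, Llavayol and Passeggi \cite{CLP} verified such conditions by computer for
\begin{equation}\label{eq:pend0}
\ddot x=-\frac g\ell\sin x+A\sin(\omega_0t).
\end{equation}
For $(g,\ell,\omega_0,A)=(1.5,1,1,0.5)$ they obtained a rotational horseshoe in an instability region with rotation interval of length at least $2$. For $g=\ell=\omega_0=1$ they obtained a rotational horseshoe for more than $96.55\%$ of the amplitudes $A\in[1,1.5]$.

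The purpose of this paper is to show that there are no exceptional parameters. Let $f$ be the stroboscopic map of \eqref{eq:pend0} on the annulus $\A=(\R/2\pi\Z)\times\R$, and let $F$ be the lift given by the flow. Rotation numbers are counted in turns per driving period.

\begin{thma}
For all $g,\ell,\omega_0>0$ and all $A\neq0$, some power of $f$ has a rotational horseshoe.

More precisely, there is $n_0$ such that the following holds for every integer $n$ with $|n|\ge n_0$.
\begin{enumerate}
\item The map $f$ has a hyperbolic fixed point $z_n$ of rotation number $n$ whose stable and unstable manifolds cross.
\item No essential invariant curve has rotation number $n$. The point $z_n$ lies in an instability region $\I_n$ whose rotation set contains $n$ in its interior.
\item The region $\I_n$ contains a three-legged rotational horseshoe for a power of $f$.
\end{enumerate}
Infinitely many of the regions $\I_n$ are distinct.
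\end{thma}

\begin{obs}
The hypothesis $A\ne0$ is necessary, since the free pendulum is integrable. The passage to a power of $f$ also occurs in the criterion on which \cite{CLP} relies (Theorem 3.4 there).
\end{obs}

\begin{obs}
It follows that $f$ has positive topological entropy for every $A\neq0$. It also has no non-constant analytic first integral. Indeed, such an integral would be constant on the unstable manifold of $z_n$, and infinitely many arcs of this manifold run across a small rectangle around $z_n$.
\end{obs}

The proof of Theorem A gives no value for $n_0$ and no lower bound for the size of $\I_n$. Our second result is quantitative. Put
\[
a=\frac{g}{\ell\omega_0^2},\qquad b=\frac{A}{\omega_0^2}.
\]

\begin{thmb}
Suppose that
\[
a\ge1,\qquad \tfrac13\le|b|\le\tfrac32a,
\]
and let $R=\max\{1,\,|b|-\pi\sqrt a\}$. Then $(0,0)$ belongs to an instability region $\I$ which contains a rotational horseshoe for a power of $f$, and
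\[
\rho_\I(F)\supset[-R,R].
\]
Every rational number in $[-R,R]$ is the rotation number of a periodic orbit in $\I$.
\end{thmb}

\begin{obs}
The hypotheses hold at the point $(a,b)=(1.5,0.5)$ and on the whole segment $a=1$, $b\in[1,1.5]$ of \cite{CLP}. They also hold for the example $(a,b)\approx(1.55,0.475)$ announced in \cite{PP}. For fixed $0<|A|\le 3g/2\ell$, the bound $R$ grows like $|A|/\omega_0^2$ as $\omega_0\to0$. We locate $\I$ by the point $(0,0)$, and do not recover the two numerical boxes of \cite{CLP}.
\end{obs}

\subsection{Physical interpretation and earlier work}

Theorem A says that a pendulum spinning at $n$ turns per period can slip unpredictably against the drive. There is $N$ such that, in each successive block of $N$ periods, it makes $nN-1$, $nN$ or $nN+1$ turns, according to any sequence chosen in advance. Theorem B concerns the region in which the pendulum reverses its direction.

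Chaos in forced pendula is classical near integrable limits, by Melnikov's method and by the theory of exponentially small splitting; see \cite{BFGS} and its references. The non-integrability results of Motonaga and Yagasaki \cite{MY} are also perturbative. The variational construction of Bosetto and Serra \cite{BS} needs no small parameter, but it assumes a non-degeneracy condition. To our knowledge, no earlier result covers all parameters of \eqref{eq:pend0}.

We use the speed of rotation as a large parameter, which is available for every $a$ and $b$. The $n$-th resonance has strength about $aJ_n(|b|)$, where $J_n$ is the Bessel function. This is smaller than any exponential in $n$, and we detect it by integrating along complex time paths, as in the theory of adiabatic invariants \cite{Sl}. The return map turns out to be close to the standard map on a large complex domain.

Two further ideas are borrowed. The first, due to Lazutkin \cite{La} and completed by Gelfreich \cite{Ge}, is that the splitting for the standard map is governed by a limit called the semistandard map; see also \cite{Su,BM,BGM}. The second is Ushiki's use of Liouville's theorem to exclude saddle connections of entire maps \cite{Us}. Our map is not known to be entire, but its limit is. Since we seek no asymptotic formula, rough error bounds suffice. Theorem B is a converse KAM argument in the tradition of Mather \cite{Ma1} and MacKay and Percival \cite{MP}.

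\section{Preliminaries}

After rescaling time, and replacing $x$ by $-x$ if necessary, the equation is
\begin{equation}\label{eq:pend}
\ddot x=-a\sin x+b\sin t,\qquad a,b>0 .
\end{equation}
If $x(t)$ is a solution, so are its \emph{reversal} $-x(-t)$ and its \emph{mirror image} $-x(t+\pi)$. The mirror symmetry changes the sign of rotation numbers.

The \emph{rotation set} $\rho_{\mathcal K}(F)$ of an invariant set $\mathcal K\subset\A$ consists of all limits of $\mathrm{pr}_1(F^{k_i}(z_i)-z_i)/(2\pi k_i)$, where $k_i\to\infty$ and the $z_i$ project into $\mathcal K$. An \emph{essential invariant curve} is an invariant simple closed curve $\Gamma$ which is not contractible. We write $\rho(\Gamma)$ for its rotation number. An \emph{instability region} is an open annulus, bounded by two essential invariant curves with different rotation numbers, which contains no essential invariant curve.

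We define horseshoes as in \cite{CLP}. Let $H$ be a lift of an annulus homeomorphism, let $\tilde R\subset\R^2$ be a topological rectangle, and put $\tilde R_j=\tilde R+(2\pi j,0)$. A component of $H(\tilde R)\cap\tilde R_j$ is \emph{Markovian} if it misses the images of the vertical sides of $\tilde R$, and the image of each horizontal side contributes to its boundary an arc joining the vertical sides of $\tilde R_j$. A \emph{rotational horseshoe} is a rectangle having such components for at least two values of $j$, called its legs. Every bi-infinite sequence of legs is then the sequence of displacements of some orbit.

\section{Underlying theoretical results}

The map $f$ is a finite composition of exact area-preserving positive twist maps. We use the following known facts.

\begin{thm}\label{t:known}\leavevmode
\begin{enumerate}
\item (Birkhoff; see \cite{He,Ma1,Ma2}.) The flow carries an essential invariant curve to a Lipschitz graph $\dot x=Y(x,t)$ at every time $t$.
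\item (\cite{Le,Yo}.) There are essential invariant curves with arbitrarily large positive and negative rotation numbers.
\item (Birkhoff; see \cite{Ma2,Fr}.) If no essential invariant curve has rotation number in $(\rho_1,\rho_2)$, there is an instability region whose boundary curves satisfy $\rho(\Gamma_-)\le\rho_1$ and $\rho(\Gamma_+)\ge\rho_2$. Every rational number in $(\rho(\Gamma_-),\rho(\Gamma_+))$ is realized by a periodic orbit in it.
\item (Le Calvez and Tal \cite{LT}; see also \cite[Proposition 2]{AT}.) Such a region contains a rotational horseshoe for a power of $f$.
\end{enumerate}
\end{thm}

By comparison with $\dot x=Y(x,t)$, an orbit on or above $\Gamma$ has forward and backward rotation numbers at least $\rho(\Gamma)$, when these exist. The opposite inequalities hold on or below $\Gamma$.

The next lemma is a form of the Birkhoff--Smale theorem.

\begin{lemma}\label{l:horse}
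Let $H$ be a lift of an analytic diffeomorphism of $\A$, with a saddle fixed point $z$ with positive eigenvalues. Suppose that, for $j=\pm1$, the manifolds $W^u(z)$ and $W^s(z+(2\pi j,0))$ have a contact of finite odd order, transversality included. Then every neighbourhood of $z$ contains a rotational horseshoe for some $H^N$, with legs $-1,0,1$.
\end{lemma}

\begin{proof}
Take analytic coordinates near $z$ in which the local unstable and stable manifolds are the horizontal and vertical axes. Use their translates near $z+(2\pi j,0)$, and fix a small $d_2>0$.

After iterating, we find arcs $\gamma_{\pm1}\subset W^u(z)$ which lie at heights less than $d_2/2$ and cross the respective vertical axes. Along them the horizontal coordinate has non-zero derivative, except possibly at the crossing. Let $\gamma_0$ be an arc of the horizontal axis through $z$. Put $\tilde R=[-d_1,d_1]\times[-d_2,d_2]$. For small $d_1$, each $\gamma_j$ meets each vertical side of $\tilde R_j$ once and transversally.

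By the inclination lemma, for large $N$ and each $j$ there is a subrectangle of $\tilde R$, of full height and away from the vertical sides, whose horizontal segments are mapped by $H^N$ to arcs $C^1$-close to $\gamma_j$. Its image meets $\tilde R_j$ in a Markovian component.
\end{proof}

We also need a parabolic variant of Ushiki's argument.

\begin{lemma}\label{l:ushiki}
Let $H$ be a holomorphic automorphism of $\C^2$ which fixes a point $p$ and preserves a germ $\mathcal C$ of non-singular complex curve at $p$. If $H|_{\mathcal C}$ has derivative $1$ at $p$, then $H|_{\mathcal C}$ is the identity.
\end{lemma}

\begin{proof}
Give the set of all germs of non-singular complex curves in $\C^2$ the sheaf topology, which is Hausdorff by the identity theorem. The component of $\mathcal C$ is a Riemann surface. It is immersed in $\C^2$, hence not compact, so its universal cover is the plane or the disc. The map $H$ induces an automorphism of this surface, which lifts to an automorphism of the cover having a fixed point with derivative $1$. In both the plane and the disc, such an automorphism is the identity.
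\end{proof}

\subsection{A splitting criterion}

Given $h>0$ and $X=X_1+iX_2$, put
\[
w=h\cosh(X_1/2),\qquad \sigma=2h\sinh(X/2),\qquad c=h\cosh(X/2).
\]
Thus $|\sigma|\le2w$, $|c|\le w$, $d\sigma/dX=c$ and $\sigma c=h^2\sinh X$. Define
\begin{align*}
\mathcal V&=\{(X,V)\in\C^2:\ X_1>-8,\ w<1/4,\ |V|<4w\},\\
D&=\{X:\ |X_2|<5\pi/4,\ \ |X_2|-2\pi<X_1<2\log(r/h)-|X_2|\}.
\end{align*}
The hexagon $D$ depends on a parameter $r>0$, and $w\le r$ on $D$ when $h$ is small.

In the following statement one should think of $X$ as $i$ times an angle, and of $V=\sigma(X)$ as the separatrix of a pendulum.

\begin{thm}\label{t:crit}
Let $h=h_n\to0$. Let $T_n:(X,V)\mapsto(X',V')$ be holomorphic on $\mathcal V$ and fix the origin. Assume that, uniformly on $\mathcal V$ as $n\to\infty$,
\begin{equation}\label{eq:hyp}
V'=V+h^2\sinh(X+V/2)+o(w^2),\qquad X'=X+\tfrac12(V+V')+o(w).
\end{equation}
Then there is $r>0$ such that, for all large $n$, there is a holomorphic function $\mu_n$ on $D$ with $|\mu_n-1|\le1/10$ and the following properties.
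\begin{enumerate}
\item On the graph $W=\{V=\mu_n\sigma\}$ we have $|X'-X-\sigma|\le|\sigma|/5$. The image of a point of $W$ lies in $W$ whenever $X'\in D$.
\item The function $\mu_n$ is not real-valued on $D\cap\{X_2=\pi\}$, nor on $D\cap\{X_2=-\pi\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We choose first a small $\varrho_0>0$, then $r$ much smaller than $\varrho_0$, and then $n$ large. Implied constants are absolute.

\smallskip
\emph{Step 1: the slope variable.} For $X\in D$ and $|V|\le3w$, the hypothesis gives
\[
V'=V+\sigma c+O(rw^2),\qquad X'=X+V+O(rw).
\]
Put $V=m\sigma$ with $|m-1|\le1/2$. Both remainders then vanish at $X=0$. Dividing them by $\sigma$ gives holomorphic functions of size $O(rw)$ and $O(r)$. For $|X|\ge1$ this holds because $|\sigma|\asymp w$, and for $|X|\le1$ it follows by the maximum principle.

Hence $V'=\sigma\,(m+c+O(rw))$, and Taylor's formula gives $\sigma(X')=\sigma\,(1+cm+O(rw))$. With $m'=V'/\sigma(X')$, which is holomorphic also at $X=0$, we obtain
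\begin{equation}\label{eq:slope}
X'=X+\sigma\,(m+O(r)),\qquad m'=m+c\,(1-m^2)+O(rw).
\end{equation}
We shall use the identities
\[
\re c=w\cos\tfrac{X_2}2,\qquad \re\sigma=2w\tanh\tfrac{X_1}2\cos\tfrac{X_2}2,\qquad \im\sigma=2w\sin\tfrac{X_2}2 .
\]

\emph{Step 2: an invariant tube.} Let $\varrho(X)=\varrho_0e^{X_2^2/2}$, which is at most $e^8\varrho_0$ on $D$. Suppose that $|m-1|\le\varrho(X)$. By \eqref{eq:slope} we have $m'-1=(m-1)(1-c(m+1))+O(rw)$, and so
\begin{align*}
|m'-1|&\le\varrho(X)\bigl(1-2w\cos\tfrac{X_2}2+Cw(\varrho_0+r/\varrho_0)\bigr),\\
\varrho(X')&\ge\varrho(X)\bigl(1+X_2(X_2'-X_2)\bigr)\ge\varrho(X)\bigl(1+2wX_2\sin\tfrac{X_2}2-Cw(\varrho_0+r)\bigr).
\end{align*}
For $|X_2|\le5\pi/4$ we have $\cos\frac{X_2}2+X_2\sin\frac{X_2}2\ge1$. Therefore $|m'-1|\le\varrho(X')$.

\smallskip
\emph{Step 3: the graph transform.} Each side of $D$ is a level set of one of the functions $\pm X_2$ or $\pm X_1\pm X_2$, chosen to increase outwards. The derivative of this function in the direction $\sigma$ is, respectively,
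\[
2w\sin\tfrac{|X_2|}2\qquad\text{or}\qquad 2w\bigl(\tanh\tfrac{|X_1|}2\cos\tfrac{X_2}2+\sin\tfrac{|X_2|}2\bigr).
\]
On the slanted sides $|X_1|\ge3\pi/4$, so $\tanh(|X_1|/2)>0.8$. In both cases the derivative exceeds $w$. The same is true on the boundary of $\lambda D$ for $0.99\le\lambda<1$. By \eqref{eq:slope}, if $X\in\partial(\lambda D)$ and $|m-1|\le\varrho(X)$, the segment from $X$ to $X'$ does not enter $\lambda D$.

Let $\mathcal M$ be the set of holomorphic functions $\mu$ on $D$ with $|\mu-1|\le\varrho$. For $\mu\in\mathcal M$, let $q_\mu(X)$ be the value of $X'$ when $m=\mu(X)$. By the argument principle on the domains $\lambda D$, each point of $D$ has exactly one $q_\mu$-preimage in $D$, and it is simple. This defines a holomorphic branch $q_\mu^{-1}:D\to D$.

By Step 2, the function $m'\circ q_\mu^{-1}$ belongs to $\mathcal M$. By Hurwitz's theorem it depends continuously on $\mu$, for locally uniform convergence. Since $\mathcal M$ is convex and compact, the Schauder--Tychonoff theorem gives a fixed point $\mu_n$. This proves (1).

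\smallskip
\emph{Step 4: the limit map.} Suppose that $\mu_n$ is real on $X_2=\pi$ for infinitely many $n$; the case $X_2=-\pi$ is identical. In the variable $Z=Z_1+iZ_2=X+2\log h$, the hexagons exhaust
\[
D_\infty=\{|Z_2|<5\pi/4,\ Z_1+|Z_2|<2\log r\}.
\]
Moreover $\sigma\to e^{Z/2}$, and $T_n$ converges locally uniformly to the semistandard map
\[
T_\infty:\qquad V'=V+\tfrac12e^{Z+V/2},\qquad Z'=Z+\tfrac12(V+V').
\]
Along a subsequence, $\mu_n$ converges to a function $\mu$ which is real on $Z_2=\pi$. Its graph $W_\infty=\{V=\mu(Z)e^{Z/2}\}$ inherits property (1). We may assume that the branches $q_{\mu_n}^{-1}$ converge too. Their limit moves points by at most $2r$, so it is not constant and it maps $D_\infty$ into $D_\infty$. Thus every point of $W_\infty$ has a backward orbit in $W_\infty$.

We claim that $\mu$ is also real on $Z_2=0$. Let $(Z^k,V^k)_{k\le0}$ be a backward orbit in $W_\infty$ with $Z^0$ real. By (1), one forward step increases $|Z_2|$ whenever $|Z_2|>\pi/2$. Hence $|\im Z^k|\le\pi/2$ for all $k$. The numbers $y_k=\im(Z^k+V^k/2)$ therefore satisfy $|y_k|<\pi$, and
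\[
y_{k+1}-2y_k+y_{k-1}=\tfrac12\bigl|e^{Z^k+V^k/2}\bigr|\sin y_k\quad(k\le-1),\qquad y_0=-y_{-1}=\tfrac12\im V^0 .
\]
If $y_{-1}>0$, induction gives $y_{k-1}-y_k\ge2y_{-1}$ for all $k\le0$, which contradicts $|y_k|<\pi$. The case $y_{-1}<0$ is symmetric. So $V^0$ is real, and the claim follows.

\smallskip
\emph{Step 5: the contradiction.} By Schwarz reflection in the two lines, $\mu$ extends to a bounded $2\pi i$-periodic function on a left half-plane. Hence $\mu(Z)=\hat\mu(e^Z)$, with $\hat\mu$ holomorphic at $0$ and $\hat\mu(0)\neq0$. In the variable $z=e^{Z/2}$, the map $T_\infty$ becomes
\[
V'=V+\tfrac12z^2e^{V/2},\qquad z'=ze^{(V+V')/4}.
\]
This is an automorphism of $\C^2$: it is the composition of $(z,V)\mapsto(ze^{V/4},V)$, then $(z,V)\mapsto(z,V+z^2/2)$, then the first map again. By the identity theorem it preserves the germ $V=z\hat\mu(z^2)$ at the origin. On this germ, $z'=z+\frac12\hat\mu(0)z^2+O(z^3)$. This contradicts Lemma \ref{l:ushiki}.
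\end{proof}

\section{Strategy}

We fix $a,b>0$ and check the hypotheses of Theorem \ref{t:crit} near the resonance $n$, as $n\to+\infty$. Constants now depend only on $a$ and $b$.

Put $\Phi(t)=nt-b\sin t$ and $x=\pi+\Phi(t)+\eta$. Equation \eqref{eq:pend} becomes
\begin{equation}\label{eq:eta}
\ddot\eta=a\sin(\Phi(t)+\eta),
\end{equation}
which is $2\pi$-periodic in $t$ and in $\eta$. Let $F_n$ be its flow map from $t=-\pi$ to $t=\pi$. It is conjugate to $F-(2\pi n,0)$ by an analytic diffeomorphism that commutes with translation by $(2\pi,0)$. Since $\Phi$ is odd, $SF_nS=F_n^{-1}$, where $S$ changes the sign of the first coordinate.

The function $\Phi$ has critical points at $\pm i\beta$, where $b\cosh\beta=n$. Set
\[
L=\im\Phi(i\beta)=n\beta-b\sinh\beta,\qquad \epsilon=2\pi aJ_n(b),\qquad\delta=n^{-1/5}.
\]
The power series of the Bessel function and Stirling's formula give, uniformly for $|I|\le1$,
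\begin{equation}\label{eq:bessel}
e^\beta=\tfrac{2n}b\bigl(1+O(n^{-2})\bigr),\quad \epsilon\asymp n^{-1/2}e^{-L},\quad J_{n+I}(b)=J_n(b)e^{-\beta I}\bigl(1+O(1/n)\bigr).
\end{equation}
In particular $\beta\sim\log n$, and $\epsilon>0$ decays faster than any power of $n$.

We first label the solutions along the lines $\re t=\pm\pi$, and then cross from one line to the other. This describes the return map on a very wide complex strip with error $O(\delta)$. Periodicity then makes the error much smaller inside the strip.

\subsection{Labelling the solutions}

Let $K=\frac34\log n$. For $|s|\le\beta$ put
\[
\varphi_s(\theta,I)=\Phi(\pi+is)+\theta+isI=n\pi+\theta+i\bigl((n+I)s+b\sinh s\bigr).
\]
For $|I|<4$, the function $\im\varphi_s$ is strictly increasing in $s$.

\begin{lemma}\label{l:chart}
There are holomorphic maps $\Psi_s$ on $\{|\im\varphi_s|<K,\ |I|<4\}$, commuting with translation by $(2\pi,0)$, with the following properties.
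\begin{enumerate}
\item $\Psi_s(\theta,I)=(\theta+isI,I)+O(n^{-1/4})$.
\item For fixed $(\theta,I)$, the curve $s\mapsto\Psi_s(\theta,I)$ is the pair $(\eta,\dot\eta)$ of a solution of \eqref{eq:eta} along $t=\pi+is$, and hence also of one along $t=-\pi+is$.
\item $\Psi_0$ commutes with $S$ and with complex conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega(s)=n+I+b\cosh s$, so that $\re\Omega\ge n/2$, and let $\mathcal D=\partial_s+i\Omega\partial_\varphi$. The function $\eta(\pi+is)=\theta+isI+\xi(\varphi_s,s,I)$ solves \eqref{eq:eta} provided that
\[
\mathcal D^2\xi=-a\sin(\varphi+\xi),
\]
and in that case $\dot\eta=I-i\mathcal D\xi$.

Consider the Banach algebra of series $u=\sum_k u_k(s,I)e^{ik\varphi}$, with $u_k$ continuous on $\{|s|\le\beta,\ |I|<4\}$ and holomorphic in $I$, and with norm $\|u\|=\sum_k e^{|k|K}\sup|u_k|$. A right inverse of $\mathcal D$ is
\[
(\mathcal Gu)_k(s)=\int_{\beta\operatorname{sgn}k}^{s}\exp\Bigl(k\int_{s'}^s\Omega\Bigr)u_k(s')\,ds',\qquad\operatorname{sgn}0=0 .
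\]
Its norm is at most $2/(n|k|)$ on the mode $k\ne0$, and at most $\beta$ on the mode $0$. The gain of $1/|k|$ justifies termwise differentiation of $\mathcal Gu$.

We solve $\xi=-a\mathcal G^2\sin(\varphi+\xi)$. For $\xi$ and $\tilde\xi$ in the unit ball, write
\[
2i\bigl(\sin(\varphi+\xi)-\sin(\varphi+\tilde\xi)\bigr)=e^{i\varphi}(e^{i\xi}-e^{i\tilde\xi})-e^{-i\varphi}(e^{-i\xi}-e^{-i\tilde\xi}).
\]
This has norm at most $Ce^K\|\xi-\tilde\xi\|$. Its mode $0$ comes from the modes $\mp1$ of the two brackets, so it is at most $Ce^{-K}\|\xi-\tilde\xi\|$. The right-hand side of our equation therefore has Lipschitz constant $O(e^Kn^{-2}+\beta^2e^{-K})=o(1)$. At $\xi=0$ its norm is $O(e^Kn^{-2})$. So there is a unique solution in the unit ball, and it satisfies
\[
\|\xi\|=O(n^{-5/4}),\qquad \|\mathcal D\xi\|=a\|\mathcal G\sin(\varphi+\xi)\|=O(n^{-1/4}).
\]
Taking $\Psi_s=(\eta,\dot\eta)$ gives (1) and (2).

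Both $\mathcal D$ and $\mathcal G$ anticommute with the operators sending $u$ to $u(-\varphi,-s,I)$ and to $\overline{u(\bar\varphi,-s,\bar I)}$. By uniqueness, $\xi$ is odd under the first operator and invariant under the second. This gives (3).
\end{proof}

Apply Cauchy's estimates in the variables $(\theta+isI,I)$. They show that $\Psi_s$ is injective on $\{|\im\varphi_s|<K-1,\ |I|<3\}$, and that the image of this set contains
\begin{equation}\label{eq:range}
\{(\eta,\dot\eta):\ |\im(\Phi(\pi+is)+\eta)|<K-2,\ |\dot\eta|<2\}.
\end{equation}
We study $T=\Psi_0^{-1}F_n\Psi_0:(\theta,I)\mapsto(\theta',I')$, at first for real $\theta$ and real $|I|<1$. This map is real and satisfies $STS=T^{-1}$.

\subsection{Crossing one period}

Define $s_*\in(0,\beta)$ by $\im\Phi(\pi+is_*)=L$.

\begin{lemma}\label{l:paths}
For $|s|\le s_*$ there is an arc $\gamma_s$ from $-\pi+is$ to $\pi+is$, depending continuously on $s$, of length at most $2\pi+4$, on which $\im\Phi$ is constant and
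\[
|\Phi'|\ge n|\tau|/C,\qquad|\Phi''|\le n .
\]
Here $\tau$ is the signed arclength measured from the imaginary axis. The arc $\gamma_0$ is real, $\gamma_{\pm s_*}$ passes through $\pm i\beta$, and $\beta-s_*\le2$.
\end{lemma}

\begin{proof}
By conjugation we may assume $s\ge0$. Write $t=t_1+it_2$. The function $\im\Phi=nt_2-b\cos t_1\sinh t_2$ is strictly increasing in $t_2\in[0,\beta]$, from $0$ to a value at least $L$. So each level in $[0,L]$ is a graph $t_2(t_1)$ over $[-\pi,\pi]$. This graph is even and non-increasing in $|t_1|$, and
\[
n\bigl(t_2(0)-t_2(\pi)\bigr)=b\sinh t_2(0)+b\sinh t_2(\pi)\le2n .
\]
This bounds the length and $\beta-s_*$. Monotonicity also gives $|\tau|\le\sqrt2\,|t-i\beta|$.

Clearly $|\Phi''|\le b\cosh t_2\le n$. Finally, use $|\sinh(p+iq)|^2=\sinh^2p+\sin^2q$ in the factorization
\[
\Phi'=2b\sinh\tfrac{\beta+t_2-it_1}2\,\sinh\tfrac{\beta-t_2+it_1}2 .
\]
The two hyperbolic sines have moduli at least $e^{(\beta+t_2)/2}/C$ and $e^{(\beta-t_2)/2}\min\{1,|t-i\beta|\}/C$, respectively. Since $be^\beta\ge n$, the bound on $\Phi'$ follows.
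\end{proof}

Introduce
\[
\vartheta=\theta+\pi I,\qquad\vartheta'=\theta'-\pi I',\qquad u_\pm=\epsilon\,e^{\pm i\vartheta-\beta I},
\]
and the convex domain $\mathcal U=\{|I|<1,\ |u_+|<1,\ |u_-|<1\}$.

\begin{lemma}\label{l:kick}
The map $T$ extends holomorphically to $\mathcal U$, where it commutes with translation by $(2\pi,0)$ and satisfies
\[
I'=I+\frac{u_+-u_-}{2i}+O(\delta),\qquad\vartheta'=\vartheta-\frac\beta2(u_++u_-)+O(\delta).
\]
\end{lemma}

\begin{proof}
Given $(\theta,I)\in\mathcal U$, let $s\in[-s_*,s_*]$ minimize $|\im\varphi_s|$. This choice is continuous in $(\theta,I)$, and $s=0$ at real points. We start at $t=-\pi+is$ with data $\Psi_s(\theta,I)$, solve \eqref{eq:eta} along $\gamma_s$, and apply $\Psi_s^{-1}$. Let us show that this is possible, and estimate the result.

By \eqref{eq:bessel} and $\beta-s_*\le2$,
\[
|u_+|\asymp n^{-1/2}e^{-\im\varphi_{s_*}},\qquad|u_-|\asymp n^{-1/2}e^{\im\varphi_{-s_*}} .
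\]
In particular $|\im\varphi_s|\le\frac12\log n+C$. There are three cases.
\begin{itemize}
\item $\im\varphi_s=0$. Then $u_\pm=O(n^{-1/2})$, and we put $\kappa=0$.
\item $s=s_*$ and $\im\varphi_s<0$. Then $u_-=O(n^{-1/2})$, and we put $\kappa=u_+/2i$.
\item $s=-s_*$ and $\im\varphi_s>0$. This is the complex conjugate of the second case. The asserted formulas are invariant under conjugation, so we need not treat it.
\end{itemize}

Let $\varphi(t)=\Phi(t)+\vartheta+It$. On $\gamma_s$ we have $\im\varphi=\im\varphi_s+O(1)$. Thus $|e^{-i\varphi}|\le C$ and $|e^{i\varphi}|\le C\sqrt n$, and in the first case $|e^{i\varphi}|\le C$. Define, along $\gamma_s$,
\[
E_\pm(t)=\pm\frac a{2i}\int_{-\pi+is}^te^{\pm i\varphi}\,dt .
\]
Let $M_\pm=\max_{\gamma_s}|e^{\pm i\varphi}|$. Integrating by parts with Lemma \ref{l:paths}, a subarc on which $|\tau|\ge d$ contributes $O(M_\pm/(nd))$ to $E_\pm$. The subarc $|\tau|\le d$ contributes $O(M_\pm d)$. Taking $d=n^{-1/2}$ gives $E_\pm=O(M_\pm n^{-1/2})$ everywhere.

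In the second case we need the final value of $E_+$. Extend $\gamma_s$ by the two vertical rays going up from its endpoints. On them $\im\varphi$ increases at rate at least $n/2$, so they contribute $O(n^{-1/2})$. Schl\"afli's formula \cite[\S6.2]{Wa} reads
\[
\int_{-\pi+i\infty}^{\pi+i\infty}e^{i\nu t-ib\sin t}\,dt=2\pi J_\nu(b).
\]
Together with \eqref{eq:bessel}, it gives $E_+(\pi+is)=\kappa+O(n^{-1/2})$.

Let $E_*$ equal $0$ for $\tau<0$ and $\kappa$ for $\tau>0$. Taking now $d=n^{-1/4}$, we conclude in both cases that
\begin{equation}\label{eq:step}
E_-=O(n^{-1/2}),\qquad E_+=O(1),\qquad E_+=E_*+O(n^{-1/4})\ \text{ for }|\tau|\ge n^{-1/4}.
\end{equation}

Write $\eta=\vartheta+It+v$ and $p=\dot v-E_+e^{iv}-E_-e^{-iv}$. Equation \eqref{eq:eta} becomes
\[
\dot v=p+E_+e^{iv}+E_-e^{-iv},\qquad\dot p=-i\bigl(E_+e^{iv}-E_-e^{-iv}\bigr)\bigl(p+E_+e^{iv}+E_-e^{-iv}\bigr),
\]
with initial data $O(n^{-1/4})$. Replace $(E_+,E_-)$ by $(E_*,0)$ and the initial data by zero. The resulting solution vanishes for $\tau<0$, and for $\tau>0$ it is
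\[
v=\kappa(t-i\beta),\qquad p=\kappa-\kappa e^{iv}.
\]
It is uniformly bounded. By \eqref{eq:step}, the coefficients of the two systems are bounded and differ by $O(n^{-1/4})$ in $L^1(\gamma_s)$. Gronwall's inequality shows that the true solution exists on all of $\gamma_s$ and stays within $O(n^{-1/4})$ of this one. At $t=\pi+is$ we obtain
\[
\eta=\vartheta+(I+\kappa)(\pi+is)-i\beta\kappa+O(n^{-1/4}),\qquad\dot\eta=I+\kappa+O(n^{-1/4}).
\]
Here $|I+\kappa|\le3/2$ and $\im(\Phi+\eta)=\im\varphi_s+O(1)$, so this point lies in \eqref{eq:range}. Applying $\Psi_s^{-1}$ gives
\[
I'=I+\kappa+O(n^{-1/4}),\qquad \theta'=\vartheta+\pi I'-i\beta\kappa+O(\beta n^{-1/4}).
\]
These imply the stated formulas.

It remains to prove holomorphy. With $s$ frozen, the construction defines a holomorphic map near the given point. The solutions involved extend to a neighbourhood of the arc $\gamma_s$. By Lemma \ref{l:chart}(2), a small change of $s$ therefore gives the same map. So the map we have constructed is holomorphic on $\mathcal U$. It agrees with $T$ at real points, and each step commutes with the translation.
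\end{proof}

\subsection{Reduction to the criterion}

Let $U=|u_+|+|u_-|$.

\begin{lemma}\label{l:inside}
The map $T$ has a real fixed point $(0,I_*)$ with $I_*=O(\delta)$. For $|I|<1/2$ and $|u_\pm|\le1/2$,
\begin{align*}
I'&=I+\frac{u_+-u_-}{2i}+O(\delta U),\\
\theta'&=\theta+\pi(I+I'-2I_*)-\frac\beta2(u_++u_-)+O\bigl(\delta U+\delta|I-I_*|+\beta\epsilon\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Write $\mathcal K(\vartheta,I)=(\vartheta',I')=(\vartheta+Q,I+P)$. The remainders in Lemma \ref{l:kick} are $2\pi$-periodic in $\vartheta$, and they are $O(\delta)$ on the strip $|u_\pm|<1$. Their $k$-th Fourier coefficients are therefore at most $C\delta|\epsilon e^{-\beta I}|^{|k|}$. Summing over $k\ne0$, we get for $|u_\pm|\le1/2$
\[
P=\frac{u_+-u_-}{2i}+P_0(I)+O(\delta U),\qquad Q=-\frac\beta2(u_++u_-)+Q_0(I)+O(\delta U).
\]
The means $P_0$ and $Q_0$ are holomorphic and $O(\delta)$ on $|I|<1$.

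We use reversibility to improve the bound on $P_0$. By Rouch\'e's theorem, the equation $2\vartheta+Q(\vartheta,I)=0$ has a unique root $\vartheta_0(I)$ in the unit disc. It is holomorphic, real for real $I$, and $O(\delta)$. For real $|I|<1/2$ we have $\mathcal K(\vartheta_0,I)=(-\vartheta_0,I')$. The relation $STS=T^{-1}$ gives $S\mathcal KS=\mathcal K^{-1}$, and so $\mathcal K(\vartheta_0,I')=(-\vartheta_0,I)$.

Keeping $\vartheta_0$ fixed, the map $J\mapsto J+P(\vartheta_0,J)$ thus exchanges $I$ and $I'$. It is increasing by Cauchy's estimate, so $I'=I$. Hence $P(\vartheta_0(I),I)=0$ for real $I$, and then for complex $I$. Evaluating the expansion of $P$ at $\vartheta_0$ gives
\[
|P_0(I)|\le C\delta|\epsilon e^{-\beta I}|\le C\delta U .
\]
This proves the first formula.

Choose a real $I_*=O(\delta)$ with $\vartheta_0(I_*)=\pi I_*$. Then $\mathcal K(\pi I_*,I_*)=(-\pi I_*,I_*)$, which says that $T$ fixes $(0,I_*)$. Evaluating $Q$ at this point gives $Q_0(I_*)=-2\pi I_*+O(\beta\epsilon)$. Cauchy's estimate gives $Q_0(I)-Q_0(I_*)=O(\delta|I-I_*|)$. Since $\theta'=\theta+\pi(I+I')+Q$, the second formula follows.
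\end{proof}

The large term $\beta u_+$ is removed by a complex shear. Put
\begin{equation}\label{eq:XV}
X=i\theta-\beta(I-I_*),\qquad V=2\pi i(I-I_*),\qquad h=\sqrt{2\pi\epsilon}.
\end{equation}

\begin{lemma}\label{l:verify}
In the coordinates \eqref{eq:XV}, the map $T$ satisfies the hypotheses of Theorem \ref{t:crit}.
\end{lemma}

\begin{proof}
The origin is fixed. On $\mathcal V$ we have $|I-I_*|\le w<1/4$. Since $\beta I_*\to0$,
\[
u_+=\epsilon e^{X+V/2}(1+o(1)),\qquad u_-=\epsilon e^{-X-V/2}e^{-2\beta(I-I_*)}(1+o(1)).
\]
Using $h^2e^{X_1}\le4w^2$, we get $|u_+|\le2w^2$. For $u_-$ we use $X_1>-8$ and distinguish two ranges.
\begin{itemize}
\item If $w\le h^{1/2}$, then $\beta(I-I_*)\to0$. So $u_-=\epsilon e^{-X-V/2}+o(h^2)$ and $u_-=O(h^2)$, while $h\le w$.
\item If $w\ge h^{1/2}$, then both $u_-$ and $\epsilon e^{-X-V/2}$ are $O(nh^2)$, hence $O(nhw^2)$.
\end{itemize}
Recall that $h$ decays faster than any power of $n$. In both ranges, then,
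\[
u_-=\epsilon e^{-X-V/2}+o(w^2),\qquad\beta u_-=o(w),\qquad U=O(w^2).
\]
In particular Lemma \ref{l:inside} applies on $\mathcal V$. It gives
\begin{align*}
V'&=V+\pi(u_+-u_-)+O(\delta U),\\
X'&=X+\tfrac12(V+V')-i\beta u_-+O(\beta\delta U+\delta|V|+\beta\epsilon),
\end{align*}
because the two terms containing $\beta u_+$ cancel. These estimates imply \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By the mirror symmetry it suffices to treat large positive $n$. Let $W$ be the curve given by Theorem \ref{t:crit}.

The derivative of $T$ along $W$ at the fixed point is within $h/5$ of $1+h$. The matrix $DT(0,I_*)$ is real, and it has determinant $1$ because $F_n$ preserves area. So the fixed point is a saddle with positive eigenvalues, and near it $W$ is the complexified local unstable manifold. We let $z_n$ be the corresponding fixed point of $f$.

On the part of $W$ where $|X_1|<1$ we have $\theta=-iX+O(\beta h)$. This part therefore contains a holomorphic graph $I=\iota(\theta)$ over a neighbourhood of the real interval $|\theta|\le9\pi/8$. The function $\iota$ is real near $0$, hence on the whole interval. By Theorem \ref{t:crit}(1), $T$ maps the real arc over $|\theta|\le17\pi/16$ into this real graph, and fixes no point of it other than the saddle. So that arc lies in $W^u(0,I_*)$. By reversibility, the stable manifold of $(2\pi,I_*)$ contains the graph $I=\iota(2\pi-\theta)$ near $\theta=\pi$.

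The difference $\iota(\theta)-\iota(2\pi-\theta)$ is analytic and odd about $\pi$. Suppose that it vanishes identically. Then, near $(\pi,\iota(\pi))$, the curve $W$ is invariant under $(\theta,I)\mapsto(2\pi-\bar\theta,\bar I)$, that is, under
\[
(X,V)\mapsto(\bar X+2\pi i,-\bar V).
\]
So $V$ is purely imaginary on $W$ over a segment of the line $X_2=\pi$. On that line $\sigma=2iw$, so $\mu_n$ is real on the segment, and by analyticity on all of $D\cap\{X_2=\pi\}$. This contradicts Theorem \ref{t:crit}(2).

The difference thus has a zero of finite odd order at $\pi$. The same argument applies at $-\pi$. This proves (1), and shows that Lemma \ref{l:horse} applies to $F-(2\pi n,0)$.

The resulting horseshoe contains an orbit with backward rotation number $n-1/N$ and forward rotation number $n+1/N$. This orbit lies above, on or below any given essential invariant curve. Hence no such curve has rotation number in $(n-1/N,n+1/N)$. Theorem \ref{t:known}(3) gives the region $\I_n$, which contains $z_n$ by comparison of rotation numbers. This proves (2).

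Applying Lemma \ref{l:horse} again, with a neighbourhood contained in $\I_n$, gives (3). Finally, each instability region has a bounded rotation set, so infinitely many of the $\I_n$ are distinct.
\end{proof}

\section{An explicit range of parameters}

In this section $a\ge1$ and $1/3\le b\le3a/2$. Let $\Gamma$ be an essential invariant curve, and let $Y$ be the function of Theorem \ref{t:known}(1). The solutions of $\dot x=Y(x,t)$ solve \eqref{eq:pend} and foliate the $(t,x)$-plane. We call them \emph{leaves}. The first lemma expresses the classical absence of conjugate points.

\begin{lemma}\label{l:riccati}
The function $Y$ is $\sqrt a$-Lipschitz in $x$. For every leaf $x$ and every $\zeta\in C^1[t_1,t_2]$,
\begin{equation}\label{eq:Q}
\int_{t_1}^{t_2}\bigl(\dot\zeta^2-a\zeta^2\cos x\bigr)\,dt+\sqrt a\,\bigl(\zeta(t_1)^2+\zeta(t_2)^2\bigr)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
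The difference $d>0$ of two leaves satisfies $|\ddot d|\le ad$. So $m=\dot d/d$ is defined for all time and satisfies $\dot m\le a-m^2$. If $|m|>\sqrt a$ at some time, it would blow up in one time direction. Thus $|m|\le\sqrt a$, which is the Lipschitz bound.

Letting one leaf tend to the other, we obtain a solution of $\dot m=-m^2-a\cos x$ with $|m|\le\sqrt a$. Now integrate the identity $\dot\zeta^2-a\zeta^2\cos x=(\dot\zeta-m\zeta)^2+\frac d{dt}(m\zeta^2)$.
\end{proof}

\begin{lemma}\label{l:sign}
The function $Y(0,t)$ never vanishes. If it is positive, then $\rho(\Gamma)>b-\pi\sqrt a$.
\end{lemma}

\begin{proof}
Suppose that a leaf has $x=\dot x=0$ at $t_0$. The energy $\mathcal E=\dot x^2/2+a(1-\cos x)$ satisfies $|\dot{\mathcal E}|\le b\sqrt{2\mathcal E}$. Hence $|\dot x|\le b|t-t_0|$, and $\cos x\ge1-b^2(t-t_0)^4/8$. Take $\zeta=1$ on $|t-t_0|\le d=4/(3\sqrt a)$. Half of the left-hand side of \eqref{eq:Q} is at most
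\[
-ad+\frac{ab^2d^5}{40}+\sqrt a\le\sqrt a\Bigl(-\frac13+\frac{32}{135}\Bigr)<0,
\]
a contradiction.

Let $\bar Y(t)$ be the mean of $Y$ over $x$. By Lemma \ref{l:riccati}, $|Y-\bar Y|\le\pi\sqrt a/2$. Averaging the equation $Y_t+YY_x=-a\sin x+b\sin t$, which holds almost everywhere, gives $\bar Y(t)=\bar Y(0)+b(1-\cos t)$. If $Y(0,0)>0$, then $\bar Y(0)>-\pi\sqrt a/2$. The mean velocity of a leaf is then greater than $b-\pi\sqrt a$.
\end{proof}

\begin{lemma}\label{l:turn}
If $Y(0,\cdot)>0$, the leaf with $x(0)=0$ has $x(\pi)>\pi$. In particular $\rho(\Gamma)\ge1$.
\end{lemma}

\begin{proof}
This leaf is odd by reversibility, and it is positive for $t>0$. If $x(\pi)>\pi$, it advances by more than a turn during $[-\pi,\pi]$, so $\rho(\Gamma)\ge1$. We suppose that $x(\pi)\le\pi$ and compare $x$ with a weaker free pendulum.

\smallskip
\emph{The comparison function.} For $\lambda\ge1$, choose $\nu\in(0,1]$ so that the arithmetic-geometric mean of $\lambda$ and $\nu$ is $1$. Put $a_0=(\lambda^2-\nu^2)/4$. By continuity we can fix $\lambda$ with
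\[
a_0+\frac1{3\lambda}=a .
\]
Since $\lambda+\nu\ge2$, we have $1\le a\le\lambda-1+1/(3\lambda)$, which forces $\lambda>9/5$. The second geometric mean is at most $1$, that is, $(\lambda+\nu)^2\lambda\nu\le4$. If $\lambda\nu\ge4/5$, the left-hand side would be at least $(\frac95+\frac49)^2\cdot\frac45>4$. Therefore
\begin{equation}\label{eq:num}
\lambda\nu<\tfrac45,\qquad \frac\nu\lambda<\tfrac14,\qquad a\nu^2\le\Bigl(\frac14+\frac1{3\lambda^3}\Bigr)(\lambda\nu)^2<\tfrac15 .
\end{equation}

Let $\psi$ solve $\ddot\psi=-a_0\sin\psi$ with $\psi(0)=0$ and $\dot\psi(0)=\lambda$. Then
\[
\dot\psi^2=\lambda^2\cos^2(\psi/2)+\nu^2\sin^2(\psi/2).
\]
Gauss's integral for the arithmetic-geometric mean gives $\psi(\pi)=\pi$, and so $\dot\psi(\pi)=\nu$. On $[0,\pi]$ we have $\min\{\psi,\pi-\psi\}\le\lambda\min\{t,\pi-t\}$. By concavity of the sine, this implies $\sin\psi\le\lambda\sin t$. Hence, on $[0,\pi]$,
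\begin{equation}\label{eq:super}
\ddot\psi+a\sin\psi=\frac{\sin\psi}{3\lambda}\le b\sin t .
\end{equation}

We claim that $x\le\psi$ on $[0,\pi]$. Otherwise, let $\tilde x<x$ be the highest leaf with $\tilde x\le\psi$ on $[0,\pi]$. The function $d=\psi-\tilde x\ge0$ is positive at both endpoints and has an interior zero. By \eqref{eq:super} it satisfies $\ddot d\le ad$. This contradicts the strong maximum principle. So the claim holds, and $\cos x\ge\cos\psi$ on $[-\pi,\pi]$.

\smallskip
\emph{The test function.} Put $J=\int_0^\pi\dot\psi^2\cos\psi\,dt$. Integration by parts gives $\int_0^\pi\ddot\psi^2dt=a_0J$, and clearly $\int_0^\pi\dot\psi\cos\psi\,dt=0$. Apply \eqref{eq:Q} on $[-\pi,\pi]$ with the even function $\zeta=\dot\psi-\nu/4$. Using $\sqrt a\le a$ and \eqref{eq:num}, we get
\[
0\le(a_0-a)J+\frac{\pi a\nu^2}{16}+\frac{9\sqrt a\,\nu^2}{16}<-\frac J{3\lambda}+\frac{\pi+9}{80}.
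\]
On the other hand $J=a_0\int_0^\pi\sin^2\psi\,d\psi/\dot\psi$. For the probability measure $\frac2\pi\sin^2\psi\,d\psi$, the mean of $\dot\psi^2$ is $(\lambda^2+\nu^2)/2$. Jensen's inequality and \eqref{eq:num} give
\[
\frac J{3\lambda}\ge\frac{\pi\sqrt2}{24}\cdot\frac{1-\nu^2/\lambda^2}{\sqrt{1+\nu^2/\lambda^2}}>\frac{\pi\sqrt2}{24}\cdot\frac{15}{4\sqrt{17}}>0.16>\frac{\pi+9}{80}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The mirror image of $\Gamma$ is described by $-Y(-x,t+\pi)$. So Lemmas \ref{l:sign} and \ref{l:turn}, applied to $\Gamma$ or to its mirror image, give
\[
|\rho(\Gamma)|\ge1,\qquad|\rho(\Gamma)|>b-\pi\sqrt a .
\]
They also show that $\rho(\Gamma)$ has the sign of $Y(0,\cdot)$.

By Theorem \ref{t:known} there is an instability region $\I$, bounded by curves with $\rho(\Gamma_-)\le-R$ and $\rho(\Gamma_+)\ge R$, which contains a rotational horseshoe for a power of $f$. The corresponding functions satisfy $Y_-(0,0)<0<Y_+(0,0)$, so $(0,0)\in\I$. Every rational number strictly between $\rho(\Gamma_-)$ and $\rho(\Gamma_+)$ is realized in $\I$. This covers all rationals in $[-R,R]$, except possibly $\pm1$.

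To realize $1$, consider the solutions with $x(0)=0$ and $\dot x(0)\in[Y_-(0,0),Y_+(0,0)]$. The lowest has $x(\pi)<0$, and the highest has $x(\pi)>\pi$ by Lemma \ref{l:turn}. So some solution in $\I$ has $x(\pi)=\pi$. Being odd, it satisfies $x(\pi)=x(-\pi)+2\pi$ and $\dot x(\pi)=\dot x(-\pi)$. It is therefore periodic with rotation number $1$. The mirror symmetry preserves $\I$, and so $-1$ is realized as well. Since the rotation set is closed, it contains $[-R,R]$.
\end{proof}

\end{document}
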